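\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand\buchi{B\"{u}chi}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\Lang{\mathcal L}
\newcommand\ob{\mathsf{ob}}
\newcommand\prt{\mathsf{par}}
\newcommand\last{\mathsf{last}}
\newcommand\refine{\mathsf{refine}}
\newcommand\op[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\qed{\hfill $\Box$}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\nopagebreak\qed\medskip}
\newenvironment{proofidea}{\noindent\textit{Proof idea. }}{\nopagebreak\medskip}
\newcommand\runin[1]{\smallskip\noindent{\bf #1}\hspace{1ex}}

\begin{document}
\title{Tight Bounds for Deciding \buchi\ Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
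\maketitle

\begin{abstract}
We decide language inclusion in a nondeterministic \buchi\ automaton with $n$ states in time $\big(n/(e\ln 2)\big)^n\approx(0.53n)^n$, up to a polynomial factor. This is exponentially less than the $(0.76n)^n$ states that a complement automaton can require. We prove that any smaller base would give new satisfiability algorithms and separate NEXP from non-uniform NC$^1$. Already over six letters, universality needs time $n^{(1-o(1))n}$ under the strong exponential time hypothesis and, unconditionally, nondeterministic space of order $n\log n$.
\end{abstract}

\section{Introduction}
How long does it take to decide whether the language of one \buchi\ automaton is contained in that of another?
The question has a practical and a theoretical side.
In practice, inclusion is the test behind verification against automata specifications~\cite{Kur94} and behind size-change termination analysis~\cite{LJB01,FV12}.
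In theory, it has motivated six decades of work on complementation.
This work has determined the size of complements up to a polynomial factor, but it has left the cost of the decision problem open.

For automata on finite words, the two problems have similar answers.
The subset construction complements an automaton with $n$ states using $2^n$ states.
Conversely, already the special case of universality is hard for nondeterministic linear space~\cite{MS72}, and requires time $2^{\Omega(n)}$ under the exponential time hypothesis~\cite{FK17}.

For infinite words, the upper bounds have followed the progress on complementation.
\buchi's procedure of 1962 is doubly exponential~\cite{Buc62}.
In 1987, Sistla, Vardi, and Wolper reduced the cost to $2^{O(n^2)}$ and showed that universality is PSPACE-complete~\cite{SVW87}.
A year later, Safra's determinisation brought it down to $n^{O(n)}$~\cite{Saf88}.
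Level rankings then led to complements with roughly $(6n)^n$ states~\cite{KV01}, $(0.96n)^n$ states~\cite{FKV06}, and finally $(0.76n)^n$ states~\cite{Sch09}.

This route ends here.
Michel showed that complements can need $n!$ states~\cite{Mic88}, and Yan raised this to $(0.76n)^n$~\cite{Yan08}.
Schewe and Varghese have since obtained matching bounds for parity automata, too~\cite{SV14}.

An inclusion test does not have to build the complement, and a second line of research has exploited this.
It includes antichains~\cite{DR09}, Ramsey-based methods with subsumption~\cite{FV12,ACC10}, families of quasiorders~\cite{DGM22}, and modular on-the-fly constructions~\cite{Kof26}.
These methods work well in practice.
To our knowledge, however, none of them has a worst-case guarantee below $(0.76n)^n$.

For the same reason, the bounds of Michel and Yan say nothing about running times.
The lower bounds known to us are those inherited from finite words.
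While conditional bounds of the form $2^{\Omega(k\log k)}$ have been established for other problems~\cite{LMS18}, including Rabin games~\cite{CPPST24}, the time needed for \buchi\ inclusion has remained somewhere between $2^{\Omega(n)}$ and $(0.76n)^n$, and the nondeterministic space between $n$ and $n\log n$.

\runin{Contribution.}We close these gaps by improving the bounds on both sides.
The quantity that governs inclusion turns out to be the number $\ob(n)\approx(0.53n)^n$ of ordered partitions of the states.
\begin{itemize}
\item Inclusion can be decided in time $\ob(n)$ times a polynomial in the input (Theorem~\ref{theo:upper}).
This is smaller than the worst-case size of the complement by a factor of about $1.44^n$.
\item An algorithm for universality with running time $(cn)^n$, for any $c<1/(e\ln2)$, would decide satisfiability of polynomial-size branching programs with $N$ variables in time $2^{N-\Omega(N/\log N)}$.
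It would thereby show that NEXP does not have polynomial-size formulas (Theorem~\ref{theo:tight}).
\item Over six letters, universality cannot be decided in time $n^{(1-\varepsilon)n}$ unless the strong exponential time hypothesis fails, nor in time $2^{o(n\log n)}$ unless the exponential time hypothesis fails (Theorem~\ref{theo:seth}).
It cannot be decided in nondeterministic space $o(n\log n)$ (Theorem~\ref{theo:space}).
\end{itemize}
The algorithm allows for transition-based acceptance, and the lower bounds hold for state-based acceptance.
The time lower bounds are conditional, as they must be while P and PSPACE are not separated.
The one for the exact base uses alphabets of polynomial size and a stronger assumption than the others.

Our starting point is the idea behind the tight bounds of Schewe and Varghese~\cite{SV14}.
They observe that, once it is known which nodes of a determinisation tree remain stable, the tree can be flattened into an order on the states.
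Their complement automaton guesses the stable nodes, and words that spell out a flattened tree show that every complement has to remember it.
We adapt both halves of this idea.
An inclusion test can \emph{compute} the stable positions, separately for each strongly connected part of its search space, so that only the order has to be stored.
The order, in turn, has to be respected by every rejected word.
It can therefore serve as the \emph{memory} of a machine, with about $\log n$ bits for each state.

\section{Preliminaries}
We write $\omega=\{0,1,2,\ldots\}$, and $\log$ denotes the binary logarithm.
A \emph{\buchi\ automaton} is a tuple $\A=(Q,\Sigma,I,T,F)$ with a finite set $Q$ of states, a finite alphabet $\Sigma$, a non-empty set $I\subseteq Q$ of initial states, transitions $T\subseteq Q\times\Sigma\times Q$, and accepting transitions $F\subseteq T$.
A \emph{run} on $\alpha=\alpha_0\alpha_1\ldots\in\Sigma^\omega$ is a sequence $q_0q_1\ldots$ with $q_0\in I$ and $(q_\ell,\alpha_\ell,q_{\ell+1})\in T$ for all $\ell\in\omega$.
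It is \emph{accepting} if infinitely many of these transitions are in $F$.
The language $\Lang(\A)$ consists of the words with an accepting run, and all other words are \emph{rejected}.
The automaton is \emph{state-based} if $F$ consists of the transitions that enter some set of accepting states.
For $S\subseteq Q$ and $\sigma\in\Sigma$, we write $\delta(S,\sigma)$ for the set of $\sigma$-successors of $S$, and $\delta_F(S,\sigma)$ for those reached by an accepting transition.

The \emph{inclusion problem} asks whether $\Lang(\B)\subseteq\Lang(\A)$, and the \emph{universality problem} whether $\Lang(\A)=\Sigma^\omega$.
The latter is the special case where $\B$ has a single state with accepting loops on all letters.
We write $|\A|$ for the length of the explicit description of $\A$, and measure time on a random access machine.

The \emph{ordered Bell number} $\ob(n)$ counts the ordered partitions of an $n$-element set into non-empty blocks.
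For $n\geq1$, it satisfies
\begin{equation}\label{eq:ob}
\sum_{k=0}^n\binom nk\ob(k)=2\,\ob(n),\qquad
\ob(n+1)\leq(2n+1)\,\ob(n),\qquad
\ob(n)=\Theta\Big(\sqrt n\,\Big(\frac n{e\ln2}\Big)^n\Big).
\end{equation}
The first two relations follow by removing the last block and the last element, respectively.
The third follows from $\ob(n)\sim n!/\big(2(\ln2)^{n+1}\big)$~\cite{FS09}.

A \emph{branching program} over $N$ Boolean variables is an acyclic graph with a start node.
Each inner node tests a variable and has a successor for either outcome, and each sink is labelled true or false.
The program is \emph{satisfiable} if some assignment leads to true.
We assume that it has $s\geq N$ nodes.
A formula over $\wedge,\vee,\neg$ translates to a branching program of linear size.

The \emph{exponential time hypothesis} (ETH) states that, for some $\delta>0$, $3$-SAT cannot be solved in time $O(2^{\delta N})$.
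The \emph{strong exponential time hypothesis} (SETH) states that, for every $\delta>0$, there is a $k$ such that $k$-SAT cannot be solved in time $O(2^{(1-\delta)N})$~\cite{IP01,IPZ01}.
We use three results from complexity theory.
\begin{itemize}
\item[(C1)] For all $k$ and $\delta>0$, a $k$-CNF over $N$ variables can be rewritten, in time $2^{\delta N}N^{O(1)}$, as a disjunction of at most $2^{\delta N}$ $k$-CNFs over the same variables with $O(N)$ clauses each~\cite{IPZ01}.
\item[(C2)] If, for every polynomial size bound, satisfiability of formulas over $N$ variables can be decided in time $2^N/N^{\omega(1)}$, then NEXP does not have polynomial-size formulas. That is, it is not contained in non-uniform NC$^1$~\cite{Wil14}.
\item[(C3)] Nondeterministic space classes from logarithmic space upwards are closed under complement~\cite{Imm88,Sze88}. By the resulting hierarchy theorem, there is a language whose words of length $m$ can be recognised in nondeterministic space $O(m\log m)$, but not in nondeterministic space $o(m\log m)$.
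\end{itemize}

\section{Deciding inclusion}
Besides the flattening of~\cite{SV14}, our algorithm has two ingredients from earlier work.
The first is the slices of K\"ahler and Wilke~\cite{KW08}, which go back to Muller and Schupp~\cite{MS95} and are related to level rankings in~\cite{FKWV13}.
The second is Ben-Amram's construction of ranking functions for monotonicity constraints~\cite{Ben10}, which annotates a program with all orders of its variables and then repeatedly removes the transitions on which a least persistent variable decreases.
There, a transition is copied for every compatible \emph{pair} of orders.
Slices have the advantage that the next order is determined by the current order and the letter.

Subsection~\ref{ssec:slices} introduces slices and their threads, which take the place of stable nodes.
We give the algorithm in Subsection~\ref{ssec:construction}, and establish its correctness and running time in Subsection~\ref{ssec:correct}.
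Subsection~\ref{ssec:lower} turns ordered partitions into memory and derives the lower bounds.

\subsection{Slices \& threads}
\label{ssec:slices}
We fix automata $\A=(Q,\Sigma,I,T,F)$ and $\B$ over the same alphabet, with $n=|Q|$.
A \emph{slice} is a sequence $(S_1,\ldots,S_k)$ of $k\geq0$ non-empty and pairwise disjoint subsets of $Q$, and $1,\ldots,k$ are its \emph{positions}.
By~(\ref{eq:ob}), there are $2\,\ob(n)$ slices.
The \emph{$\sigma$-successor} of a slice is obtained from the sequence
\[
\delta_F(S_1,\sigma),\ \delta(S_1,\sigma),\ \ldots,\ \delta_F(S_k,\sigma),\ \delta(S_k,\sigma)
\]
by keeping only the leftmost occurrence of each state, and then deleting the empty sets.
A position $j$ of the successor that stems from $\delta_F(S_i,\sigma)$ is the \emph{accepting child} of $i$, and one that stems from $\delta(S_i,\sigma)$ is the \emph{plain child} of $i$.
In both cases, we write $\prt(j)=i$.

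The map $\prt$ is monotone.
For $0\leq i\leq k$, let $\last(i)$ be the number of positions $j$ of the successor with $\prt(j)\leq i$.
Then $\last$ is monotone, $\last(0)=0$, and the following holds.
\begin{itemize}
\item[(S1)] A position $j$ satisfies $j\leq\last(i)$ if, and only if, $\prt(j)\leq i$.
\item[(S2)] If $j$ is the plain child of $i$, then $\last(i)=j$ and $\last(i-1)<j$.
\end{itemize}

A word $\alpha$ determines a sequence of slices, which starts with $(I)$ on level $0$.
A \emph{branch} is a sequence $c_0c_1\ldots$ of positions, one on each level, with $\prt(c_{\ell+1})=c_\ell$ for all $\ell$.
A \emph{descent} is a sequence $b_{\ell_0}b_{\ell_0+1}\ldots$ of positions, one on each level from some $\ell_0$ onwards, such that
\begin{itemize}
\item $\prt(b_{\ell+1})\leq b_\ell$ holds for all $\ell\geq\ell_0$, and
\item for infinitely many $\ell$, $b_{\ell+1}$ is not the plain child of $b_\ell$.
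\end{itemize}
The equivalence of (1) and (3) in the following lemma is due to K\"ahler and Wilke~\cite{KW08} for state-based automata.

\begin{lemma}
\label{lem:slices}
The following are equivalent: (1) $\A$ accepts $\alpha$; (2) the slices of $\alpha$ have a descent; (3) they have a branch with infinitely many accepting children.
\end{lemma}

\begin{proof}
For (1)$\Rightarrow$(2), let $q_0q_1\ldots$ be an accepting run, and let $b_\ell$ be the position of the set that contains $q_\ell$ on level $\ell$.
As leftmost occurrences are kept, $\prt(b_{\ell+1})\leq b_\ell$ holds.
If the transition from $q_\ell$ to $q_{\ell+1}$ is accepting, then $q_{\ell+1}$ is removed from the plain child of $b_\ell$.

For (2)$\Rightarrow$(3), fix a level $\ell$.
As $\prt$ is monotone, the ancestor of $b_m$ on level $\ell$ does not increase with $m$.
It therefore converges to a position $c_\ell$, and $c_\ell\leq b_\ell$ holds for $\ell\geq\ell_0$.
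The positions $c_\ell$ form a branch.
Assume that this branch consists of plain children after some level $\ell\geq\ell_0$.
By (S1) and (S2), $c_m$ is then the rightmost descendant of $c_\ell$ on every level $m\geq\ell$.
For large $m$, $b_m$ is a descendant of $c_\ell$, which implies $b_m\leq c_m$ and thus $b_m=c_m$.
So $b_{m+1}$ is the plain child of $b_m$ for all large $m$, which is a contradiction.

For (3)$\Rightarrow$(1), note that every state of a child has a predecessor in its parent, and that the connecting transition can be chosen to be accepting for an accepting child.
Hence, there are arbitrarily long prefixes of runs that stay in the sets of the branch and enter each of its accepting children by an accepting transition.
K\"onig's lemma provides an infinite run of this kind.
\end{proof}

The \emph{slice graph} $G$ is the product of $\B$ with the slices.
Its initial vertices are the pairs of an initial state of $\B$ and the slice $(I)$.
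Each transition $(p,\sigma,p')$ of $\B$ gives an edge from $(p,S)$ to $(p',S')$, where $S'$ is the $\sigma$-successor of $S$.
The edge is \emph{fair} if the transition is accepting.
We keep only the reachable vertices, and speak of the positions of a vertex for those of its slice.
Every edge $e$ comes with a map $\last_e$, and we write $\last_\pi$ for the composition of these maps along a finite path $\pi$.

A \emph{counterexample} is an infinite path from an initial vertex that has infinitely many fair edges and whose word is rejected by $\A$.
Inclusion fails if, and only if, a counterexample exists.

A \emph{component} is a strongly connected subgraph of $G$, not necessarily induced or maximal, that contains a fair edge.
A \emph{thread} of a component $C$ is a function $\theta$ that selects a position of every vertex of $C$ such that, on every edge of $C$ from $x$ to $y$, $\theta(y)$ is the plain child of $\theta(x)$.
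By (S2), every path $\pi$ in $C$ from $x$ to $y$ satisfies
\begin{equation}\label{eq:thread}
\last_\pi\big(\theta(x)\big)=\theta(y)
\qquad\text{and}\qquad
\last_\pi(i)<\theta(y)\ \text{ for all } i<\theta(x).
\end{equation}
In particular, two threads that agree on one vertex are equal, and $C$ has at most $n$ threads.

A \emph{floor} of $C$ is a thread or the constant function $0$.
For a floor $\lambda$, a position $i$ of $x$ is \emph{$\lambda$-persistent} if $\last_\pi(i)>\lambda(y)$ holds for every vertex $y$ and every path $\pi$ in $C$ from $x$ to $y$, including the empty path.
The maps $\last_e$ take $\lambda$-persistent positions to $\lambda$-persistent positions.
Thus, either all vertices of $C$ have such a position or none has.
In the first case, let $\mu(x)$ be the least $\lambda$-persistent position of $x$.
For every path $\pi$ in $C$ from $x$ to $y$, we then have
\begin{equation}\label{eq:mu}
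\lambda(y)<\mu(y)\leq\last_\pi\big(\mu(x)\big).
\end{equation}

\subsection{Construction}
\label{ssec:construction}
The algorithm builds $G$ and calls the following procedure $\refine(C)$ on each maximal component $C$ of $G$.
If no call reports a failure, it reports that inclusion holds.
\begin{enumerate}
\item Set $\lambda:=0$.
\item If $C$ has no $\lambda$-persistent position, report that inclusion fails and stop the algorithm.
\item Otherwise, compute the function $\mu$ of least $\lambda$-persistent positions.
Let $D$ be the set of edges of $C$, from a vertex $x$ to a vertex $y$, on which $\mu(y)$ is not the plain child of $\mu(x)$.
\item If $D=\emptyset$, then $\mu$ is a thread. Set $\lambda:=\mu$ and go to Step~2.
\item If $D\neq\emptyset$, call $\refine$ on each maximal component of $C\smallsetminus D$, and return.
\end{enumerate}
The floor rises whenever Step~4 applies, so each call executes Step~2 at most $n+1$ times.
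Recursive calls are made on graphs with fewer edges, and the algorithm therefore terminates.
Note that a recursive call starts again from the floor $0$, because deleting edges can make further positions persistent.

\subsection{Correctness}
\label{ssec:correct}
We first show that a reported failure is genuine, then that no counterexample is missed, and finally that the recursion is shallow.

\begin{lemma}
If the algorithm reports a failure, then there is a counterexample.
\end{lemma}

\begin{proof}
Let $\refine(C)$ report the failure, and let $0=\lambda_0<\lambda_1<\ldots<\lambda_d$ be the floors used in this call.
We let $\lambda_{d+1}(x)$ be one more than the number of positions of $x$.
For $0\leq j\leq d$, the $j$-th \emph{gap} of $x$ consists of the positions strictly between $\lambda_j(x)$ and $\lambda_{j+1}(x)$.

No position in the $j$-th gap is $\lambda_j$-persistent.
For $j<d$, this holds by the choice of $\lambda_{j+1}$, and for $j=d$ it is the reason for the report.
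For every $x$ and $j$, there is consequently a path $\pi$ in $C$ from $x$ to some vertex $y$ with
\[
\last_\pi\big(\lambda_{j+1}(x)-1\big)\leq\lambda_j(y).
\]
(If the gap is empty, the empty path will do.)
We say that $\pi$ \emph{clears} the $j$-th gap.

We construct an infinite path that leads from an initial vertex into $C$ and then repeats the following round forever.
It clears the gaps $0,\ldots,d$ one after the other, and then moves within $C$ to a fair edge and takes it.

Consider a branch of the word of this path, from the level where the path has entered $C$.
Give its position the rank $2j-1$ if it is on the thread $\lambda_j$, and the rank $2j$ if it is in the $j$-th gap.
By (S1) and~(\ref{eq:thread}), the rank never increases, so it is eventually constant.
The final rank is not even, because the branch leaves the $j$-th gap when this gap is cleared.
The branch thus eventually follows a thread, and has only finitely many accepting children.
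By Lemma~\ref{lem:slices}, $\A$ rejects the word.
\end{proof}

\begin{lemma}
If there is a counterexample, then the algorithm reports a failure.
\end{lemma}

\begin{proof}
Let $x_0x_1\ldots$ be the vertices of a counterexample.
The edges that it takes infinitely often form a component $C^*$.
Assume for contradiction that no failure is reported.

The procedure is called on the maximal component of $G$ that contains $C^*$.
Consider any call on a component $C$ that contains $C^*$.
It reaches Step~5 with some $\mu$ and $D$.
By~(\ref{eq:mu}) and (S1), we have $\prt\big(\mu(x_{\ell+1})\big)\leq\mu(x_\ell)$ for all large $\ell$.
If $D$ contained an edge of $C^*$, then the positions $\mu(x_\ell)$ would form a descent, and $\A$ would accept the word by Lemma~\ref{lem:slices}.
So $C^*$ is contained in $C\smallsetminus D$, and there is a recursive call on a component that contains $C^*$.
This gives an infinite chain of calls, which is impossible.
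\end{proof}

\begin{corollary}
\label{cor:correct}
The algorithm decides whether $\Lang(\B)\subseteq\Lang(\A)$.
\qed
\end{corollary}

\begin{lemma}
\label{lem:depth}
If $\refine(C)$ calls $\refine(C')$, then $C'$ has more threads than $C$.
\end{lemma}

\begin{proof}
Let $\lambda$, $\mu$, and $D$ have the values from Step~5.
The threads of $C$ restrict to pairwise different threads of $C'$.
As $C'$ avoids $D$, the restriction of $\mu$ is a thread of $C'$, too.
It suffices to show that $\mu$ does not agree with a thread of $C$ on any vertex.

Assume that $\theta(x)=\mu(x)$ holds for a thread $\theta$ of $C$ and a vertex $x$.
From $\lambda(x)<\theta(x)$ and~(\ref{eq:thread}), we obtain $\lambda(y)<\theta(y)$ for all vertices $y$ of $C$.
All positions of $\theta$ are therefore $\lambda$-persistent, which implies $\mu\leq\theta$.
If $\mu(y)<\theta(y)$ held for some $y$, then a path $\pi$ from $y$ to $x$ would satisfy
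$\mu(x)\leq\last_\pi\big(\mu(y)\big)<\theta(x)$ by~(\ref{eq:mu}) and~(\ref{eq:thread}).
Hence $\mu=\theta$, which contradicts $D\neq\emptyset$.
\end{proof}

\begin{theorem}
\label{theo:upper}
If $\A$ has $n$ states, then $\Lang(\B)\subseteq\Lang(\A)$ can be decided in time
\[
\ob(n)\cdot(|\A|+|\B|)^{O(1)}\;=\;\Big(\frac n{e\ln 2}\Big)^n\cdot(|\A|+|\B|)^{O(1)}.
\]
\end{theorem}

\begin{proof}
The graph $G$ has at most $2\,\ob(n)$ edges for each transition of $\B$, and each edge can be constructed in polynomial time.

For Steps~2 and~3, consider the graph on the pairs $(x,i)$, where $i$ is $0$ or a position of $x$.
For each edge $e$ of $C$ from $x$ to $y$, it has the edges from $(x,i)$ to $\big(y,\last_e(i)\big)$.
A position $i$ of $x$ is $\lambda$-persistent precisely if $(x,i)$ cannot reach a pair $(y,j)$ with $j\leq\lambda(y)$.
One backward search finds all these positions, using $O(n)$ operations for each edge of $C$.
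The maximal components in Step~5 are found in linear time.
Without its recursive calls, $\refine(C)$ thus uses $O(n^2)$ operations for each edge of $C$.

The components treated at the same depth of the recursion are disjoint.
By Lemma~\ref{lem:depth}, there are at most $n+1$ different depths.
All calls together therefore use $O(n^3)$ operations for each edge of $G$.
\end{proof}

\subsection{Lower bound and tightness}
\label{ssec:lower}
We proceed in three steps.
We first give an automaton whose rejected words have to respect an order on its states.
We then add a small number of states that force these words to follow a machine with access to this order.
Finally, we show that the machine can extract almost $\log\ob(n)$ bits from it.

\runin{The memory automaton.}Let $n\geq2$.
A \emph{valuation} is a function $v:\{0,\ldots,n-1\}\to\omega$, which assigns a value to each of $n$ \emph{cells}.
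We use five \emph{operations} on valuations:
\begin{itemize}
\item $\op{rot}$ moves the value of each cell $q$ to the cell $q+1\bmod n$,
\item $\op{swap}$ exchanges the values of the cells $0$ and $1$,
\item $\op{ge}$ and $\op{gt}$ change nothing, but require $v(0)\geq v(1)$ and $v(0)>v(1)$, respectively, and
\item $\op{nop}$ changes nothing and requires nothing.
\end{itemize}
A sequence of operations is \emph{executable} if, from some initial valuation, all its requirements are met.

The automaton $\M_n$, a variant of Michel's automaton~\cite{Mic88}, reads operations.
Its states are the cells, and all of them are initial.
On every operation, it has a \emph{carrying} transition from each cell to the cell that receives its value.
It has two further transitions, $(0,\op{ge},1)$ and $(0,\op{gt},1)$.
Only the latter is accepting.

\begin{lemma}
\label{lem:memory}
$\M_n$ rejects a word if, and only if, some suffix of the word is executable.
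\end{lemma}

\begin{proof}
Let a suffix be executable, and follow any run along its execution.
The value of the current state never increases, and it decreases on every accepting transition.
The run is therefore not accepting.

Conversely, let $\alpha$ be rejected.
There are $n$ runs on $\alpha$ that use only carrying transitions, and we call them \emph{tokens}.
At any time, each cell holds exactly one token.
An occurrence of $\op{ge}$ or $\op{gt}$ defines a weak or a strict arc, respectively, from the token in cell $0$ to the token in cell $1$.
Let $H$ be the graph of those arcs that occur infinitely often.

No cycle of $H$ contains a strict arc.
Otherwise, we would obtain an accepting run by going round this cycle forever, staying with each token until the next arc of the cycle occurs.
Now give each token, as its value, the number of tokens reachable from it in $H$.
Values do not increase along weak arcs, and they decrease along strict arcs.
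The suffix after the last occurrence of an arc outside $H$ is thus executable.
\end{proof}

\runin{Order machines.}An \emph{order machine} is a nondeterministic Turing machine in which every rule carries one of the five operations.
Its input $x\in\{0,1\}^L$ specifies, among other things, a number $n$ of cells with $2\leq n\leq L$.
The machine has one work tape of length $O(\log L)$.
It sees its input through the bit whose address is written on one track of the first $2h$ squares of this tape, where $h=\lceil\frac12\log L\rceil$; addresses beyond the input return $0$.
It \emph{accepts} $x$ if it has an accepting computation whose sequence of operations is executable.
The initial valuation is thus chosen existentially, and it does not count towards the work tape.

An order machine can exchange two neighbouring cells by $n$ rotations with one $\op{swap}$ in between, and hence it can exchange any two cells.
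It can also compare two cells: it moves their values to the cells $0$ and $1$, guesses the outcome, tests it, and moves the values back.
(Equality is tested by using $\op{ge}$ in both directions.)
Only the correct guess is executable.
We can therefore describe order machines as logarithmic space algorithms that compare and exchange cells.

\begin{lemma}
\label{lem:compile}
Fix an order machine.
From an input $x$ of length $L$ with $n$ cells, one can construct a state-based \buchi\ automaton that is universal if, and only if, the machine does not accept $x$,
\begin{itemize}
\item[(a)] in polynomial time, with $n+O(\log L)$ states, and
\item[(b)] in logarithmic space, with $n+O(\sqrt L)$ states and an alphabet of six letters.
\end{itemize}
\end{lemma}

\begin{proofidea}
A rejected word has to describe accepting computations again and again.
As in the reduction of Meyer and Stockmeyer~\cite{MS72}, a small automaton catches all errors that concern the tapes.
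The requirements on the valuation are left to $\M_n$.
\end{proofidea}

\begin{proof}
We extend the machine as follows.
After accepting, it performs an arbitrary sequence of $\op{rot}$ and $\op{swap}$ operations, restores its initial tape, and returns to its initial configuration by a dedicated rule, $\op{restart}$.
We call an infinite computation \emph{recurrent} if it uses $\op{restart}$ infinitely often.

The original machine accepts $x$ if, and only if, the extended machine has a recurrent computation whose sequence of operations has an executable suffix.
Indeed, as $\op{rot}$ and $\op{swap}$ generate all permutations, an executable accepting computation can be extended to restore the valuation, and can then be repeated forever.
Conversely, there is an executable accepting computation between any two sufficiently late restarts.

In both constructions, each letter stands for an operation, and $\M_n$ reads it as this operation.
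We take the disjoint union of $\M_n$ with a state-based \emph{checker}.
The checker rejects the encodings of all recurrent computations, and every word it rejects encodes a suffix of such a computation.
By Lemma~\ref{lem:memory}, the union rejects some word if, and only if, the machine accepts $x$.
It becomes state-based when we redirect $(0,\op{gt},1)$ to an accepting copy of the state $1$.
It remains to construct the checkers.

\runin{Part (a).}The letters are the edges of the reachable part of the configuration graph of the machine on $x$.
This graph does not depend on a valuation and has polynomial size.
We number its vertices with $O(\log L)$ bits.

The checker waits in an initial state, which loops on all letters and is not accepting.
It may guess that the target of the current letter differs from the source of the next one.
It then stores the index and the value of one bit of the target, and moves to an accepting sink if the source of the next letter differs in this bit.
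It may also move to an accepting state that loops on all letters except for the $\op{restart}$ edges.
This needs $O(\log L)$ states.

\runin{Part (b).}We start with a finite alphabet that depends only on the machine.
A step is written as one letter for the rule that is applied, followed by $m=O(\log L)$ letters for the squares of the work tape before the step.
The scanned square also shows the control state.
A rule includes the input bit that it expects and stands for its operation, while the other letters stand for $\op{nop}$.
The checker accepts a word if
\begin{enumerate}
\item it is not a sequence of such blocks that starts with the initial configuration,
\item some rule does not fit the scanned square, or some square of the next block is not the one determined by the rule and the three squares around the same place,
\item $\op{restart}$ occurs only finitely often, or
\item some rule expects a bit that differs from the input bit at the address in its block.
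\end{enumerate}
The first three conditions can be recognised with $O(m)$ states, as it suffices to store a bounded number of letters while counting to $m+1$.

For the fourth condition, the checker stores the expected bit $\beta$ and reads the first half $a\in\{0,1\}^h$ of the address in a binary tree of states.
With the last bit of $a$, it guesses a second half $a'\in\{0,1\}^h$ such that the input bit at the address $aa'$ is not $\beta$, and forgets $a$ and $\beta$.
It then verifies $a'$, storing only the part that has not yet been read, and moves to an accepting sink.
This needs $O(2^h)=O(\sqrt L)$ states.

Finally, we use the alphabet $\{0,1,\op{rot},\op{swap},\op{ge},\op{gt}\}$, where $0$ and $1$ stand for $\op{nop}$.
We replace each of the previous letters by a binary code of fixed length, followed by its operation (with $0$ for $\op{nop}$).
The checker reads these code words through a bounded number of intermediate states for each of its states.
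It also accepts all words that are not sequences of code words.
All states have names of logarithmic length, and the transitions can be computed from these names and $x$ in logarithmic space.
\end{proof}

\runin{Reading bits from an order.}Comparisons reveal the ordered partition that a valuation induces on the cells.
The next lemma shows that almost all of this information can be used.

\begin{lemma}
\label{lem:decode}
Fix $b\geq1$.
For each multiple $n\geq2$ of $b$, one can compute in time $n^{O(1)}$ a string of length $O(n\log n)$ that describes a surjection from the valuations of $n$ cells onto $\{0,1\}^{N}$, where
\[
N\geq\log\ob(n)-\frac nb\log(2b+2).
\]
Given this string, an order machine can compute any bit of the image of its valuation, and leave the valuation unchanged.
\end{lemma}

\begin{proof}
For a valuation $v$ and a cell $q$, let $j_q$ be the number of different values among $v(0),\ldots,v(q-1)$.
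Let $d_q$ be twice the number of these different values that are smaller than $v(q)$, plus one if $v(q)$ is among them.
Then $j_0=0$, and
\begin{equation}\label{eq:code}
0\leq d_q\leq2j_q,\qquad
j_{q+1}=\begin{cases}j_q+1&\text{if $d_q$ is even,}\\ j_q&\text{if $d_q$ is odd.}\end{cases}
\end{equation}
The number $d_q$ tells where $q$ is inserted into the ordered partition of the earlier cells.
The sequences $d_0,\ldots,d_{n-1}$ that satisfy~(\ref{eq:code}) are therefore in bijection with the ordered partitions of the cells.

We cut these sequences into $n/b$ groups of length $b$.
Let $D(j,j')$ be the set of $b$-tuples that satisfy~(\ref{eq:code}) when the count starts at $j$, and that bring it to $j'$.
A \emph{plan} is a sequence $0=J_0,J_1,\ldots,J_{n/b}$ with $0\leq J_i-J_{i-1}\leq b$.
Sorting the sequences by their counts at the ends of the groups gives
\[
\ob(n)=\sum_{\text{plans }J}\ \prod_{i=1}^{n/b}\big|D(J_{i-1},J_i)\big|.
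\]
As there are $(b+1)^{n/b}$ plans, the largest product is at least $\ob(n)/(b+1)^{n/b}$.
The sets $D(j,j')$ have at most $(2n)^b$ elements, so a plan with the largest product can be found in polynomial time by dynamic programming.
This plan is our string.

Let $D_i=D(J_{i-1},J_i)$ and $N_i=\lfloor\log|D_i|\rfloor$.
The $i$-th group of a valuation contributes $N_i$ bits to its image.
If the tuple of this group is in $D_i$, they are the last $N_i$ bits of its index in the lexicographic order of $D_i$, counted from $0$.
Otherwise, they are all $0$.
Every choice of one tuple from each $D_i$ concatenates to a sequence that satisfies~(\ref{eq:code}), so the map is surjective.
Rounding loses less than one bit for each group, which gives the bound on $N=\sum_iN_i$.

The machine computes $d_q$ by counting over the cells $p<q$ whose value differs from the values of all cells before $p$.
It computes the numbers $N_i$ and the index of a tuple by enumerating $b$-tuples.
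All this needs only comparisons and a bounded number of counters with $O(\log n)$ bits.
\end{proof}

\begin{lemma}
\label{lem:reduction}
For every $\eta>0$, there is a polynomial time reduction that maps a branching program with $N$ variables and $s$ nodes to a state-based \buchi\ automaton, which is universal if, and only if, the program is unsatisfiable.
The automaton has $n+O(\log s)$ states, where
\[
n=(1+o(1))\frac N{\log N}\qquad\text{and}\qquad\log\ob(n)\leq N+\eta n+O(\log n).
\]
There is also such a reduction to automata with $n+O(\sqrt{s\log s})$ states over six letters.
\end{lemma}

\begin{proof}
Choose $b\geq2$ with $\log(2b+2)\leq\eta b$, and let $n$ be the least positive multiple of $b$ with $\log\ob(n)-\eta n\geq N$.
The estimate for $\log\ob(n)$ follows from the minimality of $n$ and $\ob(n)\leq(2n)^b\,\ob(n-b)$.
The estimate for $n$ then follows from $\log\ob(n)=n\log n-O(n)$.

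We use an order machine whose input consists of $n$, the string from Lemma~\ref{lem:decode}, and the branching program.
This input has length $O(s\log s)$.
The machine follows the program from its start node.
When the program tests the $i$-th variable, the machine computes the $i$-th bit of the image of its valuation.
It accepts when it arrives at true.

Every valuation defines an assignment, and every assignment is defined by some valuation.
The machine therefore accepts if, and only if, the program is satisfiable.
The claims follow with Lemma~\ref{lem:compile}.
\end{proof}

\runin{The bounds.}We begin with fixed alphabets.
In the following theorems, $n$ is the number of states of the automaton whose universality is to be decided.

\begin{theorem}
\label{theo:seth}
Consider universality of state-based \buchi\ automata over six letters.
Unless SETH fails, it cannot be decided in time $O\big(n^{(1-\varepsilon)n}\big)$ for any $\varepsilon\in(0,1)$.
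Unless ETH fails, it cannot be decided in time $2^{o(n\log n)}$.
\end{theorem}

\begin{proof}
Let $\delta>0$.
By (C1), a $k$-CNF with $N$ variables reduces to at most $2^{\delta N}$ branching programs with $O(N)$ nodes.
Lemma~\ref{lem:reduction}, with $\eta=1$, turns each of them into an automaton over six letters with $n=(1+o(1))N/\log N$ states, so that $n^n\leq2^{(1+o(1))N}$.

With $\delta=\varepsilon/2$, an algorithm of the first kind solves $k$-SAT in time $2^{(1-\varepsilon/2+o(1))N}$ for every $k$.
An algorithm of the second kind solves $3$-SAT in time $2^{(\delta+o(1))N}$ for every $\delta>0$.
\end{proof}

So far, the order has only been read.
As exchanges also allow us to write to it, we obtain an unconditional bound.
It matches the space that is needed to guess an accepted lasso in the complement from~\cite{KV01}.

\begin{theorem}
\label{theo:space}
Neither universality nor non-universality of state-based \buchi\ automata over six letters can be decided in nondeterministic space $o(n\log n)$.
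\end{theorem}

\begin{proof}
For a valuation with pairwise different values, let $e_q\in\{0,\ldots,q\}$ be the number of cells $p<q$ with $v(p)<v(q)$.
This is a version of the Lehmer code, and an order machine can compute $e_q$.

If $e_q<q$, the machine can increment $e_q$ by exchanging $q$ with the cell $p<q$ that holds the least value above $v(q)$.
This preserves the relative order of the cells before $q$.
For each $q'>q$, it also preserves $v(q')$ and the set of values in the cells before $q'$.
No other number $e_{q'}$ is therefore affected.
Decrementing is symmetric.
After testing that all values are different, the machine can thus use the numbers $e_q$ with $q\geq n/2$ as independent registers of $\lfloor\log(n/2)\rfloor$ bits each.

Let $K$ be a language from (C3).
For inputs of length $m$, it is recognised by a nondeterministic Turing machine with a binary work tape of length $O(m\log m)$.
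An order machine with $\Theta(m)$ cells can keep this tape in its registers, and the head positions on its own work tape.
We pad its input to a length $\Theta(m)$ that is at least the number of cells.
Lemma~\ref{lem:compile}(b) now provides a logarithmic space reduction from $K$ to non-universality of automata with $\Theta(m)$ states.

If non-universality could be decided in nondeterministic space $o(n\log n)$, then, recomputing the bits of the automaton on demand, $K$ could be decided in nondeterministic space $o(m\log m)$.
This is a contradiction.
The claim for universality follows by closure under complement.
\end{proof}

The hypotheses of Theorem~\ref{theo:seth} are too coarse to distinguish between different constants $c$ in $(cn)^n$.
For this, we follow Abboud et al.~\cite{AHVW16} in relating small savings to branching programs and circuit lower bounds.

\begin{theorem}
\label{theo:tight}
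Let $0<c<1/(e\ln2)$, and assume that universality of state-based \buchi\ automata $\A$ can be decided in time $(cn)^n\cdot|\A|^{O(1)}$.
Then satisfiability of polynomial-size branching programs with $N$ variables can be decided in time $2^{N-\Omega(N/\log N)}$, and NEXP is not contained in non-uniform NC$^1$.
\end{theorem}

\begin{proof}
By~(\ref{eq:ob}), there is an $\eta>0$ such that $(cn)^n\leq\ob(n)\,2^{-2\eta n}$ holds for all large $n$.
We apply Lemma~\ref{lem:reduction} with this $\eta$ to a branching program with $N^{O(1)}$ nodes, and now let $n$ denote the number from this lemma.
The resulting automaton has polynomial size and $n'=n+O(\log N)$ states.
By~(\ref{eq:ob}), we have $\ob(n')\leq\ob(n)\,2^{O(\log^2N)}$.
The assumed algorithm thus decides satisfiability in time
\[
\ob(n')\,2^{-2\eta n'}N^{O(1)}
\;\leq\;2^{N+\eta n-2\eta n+O(\log^2N)}
\;=\;2^{N-(\eta-o(1))N/\log N}.
\]
This applies in particular to formulas of polynomial size, and the second claim follows with (C2).
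\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHVW16} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends: or: a polylog shaved is a lower bound made. In \emph{STOC}, 2016.
\bibitem{ACC10} P.~A. Abdulla, Y.-F. Chen, L.~Clemente, L.~Hol\'ik, C.-D. Hong, R.~Mayr, and T.~Vojnar. Simulation subsumption in Ramsey-based \buchi\ automata universality and inclusion testing. In \emph{CAV}, 2010.
\bibitem{Kof26} O.~Alexaj, V.~Havlena, L.~Hol\'ik, O.~Leng\'al, Y.~Li, and N.~Mazzocchi. Kofola 1.0: A modular approach to $\omega$-regular complementation and inclusion checking. arXiv:2605.15390, 2026.
\bibitem{Ben10} A.~M. Ben-Amram. Size-change termination, monotonicity constraints and ranking functions. \emph{Logical Methods in Computer Science}, 6(3), 2010.
\bibitem{Buc62} J.~R. \buchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}. Stanford University Press, 1962.
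\bibitem{CPPST24} A.~Casares, Ma.~Pilipczuk, Mi.~Pilipczuk, U.~S. Souza, and K.~S. Thejaswini. Simple and tight complexity lower bounds for solving Rabin games. In \emph{SOSA}, 2024.
\bibitem{DGM22} K.~Doveri, P.~Ganty, and N.~Mazzocchi. FORQ-based language inclusion formal testing. In \emph{CAV}, 2022.
\bibitem{DR09} L.~Doyen and J.-F. Raskin. Antichains for the automata-based approach to model-checking. \emph{Logical Methods in Computer Science}, 5(1), 2009.
\bibitem{FK17} H.~Fernau and A.~Krebs. Problems on finite automata and the exponential time hypothesis. \emph{Algorithms}, 10(1), 2017.
\bibitem{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{FKWV13} S.~Fogarty, O.~Kupferman, T.~Wilke, and M.~Y. Vardi. Unifying \buchi\ complementation constructions. \emph{Logical Methods in Computer Science}, 9(1), 2013.
\bibitem{FV12} S.~Fogarty and M.~Y. Vardi. \buchi\ complementation and size-change termination. \emph{Logical Methods in Computer Science}, 8(1), 2012.
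\bibitem{FKV06} E.~Friedgut, O.~Kupferman, and M.~Y. Vardi. \buchi\ complementation made tighter. \emph{International Journal of Foundations of Computer Science}, 17(4), 2006.
\bibitem{Imm88} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM Journal on Computing}, 17(5), 1988.
\bibitem{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62(2), 2001.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4), 2001.
\bibitem{KW08} D.~K\"ahler and T.~Wilke. Complementation, disambiguation, and determinization of \buchi\ automata unified. In \emph{ICALP}, 2008.
\bibitem{KV01} O.~Kupferman and M.~Y. Vardi. Weak alternating automata are not that weak. \emph{ACM Transactions on Computational Logic}, 2(3), 2001.
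\bibitem{Kur94} R.~P. Kurshan. \emph{Computer-Aided Verification of Coordinating Processes}. Princeton University Press, 1994.
\bibitem{LJB01} C.~S. Lee, N.~D. Jones, and A.~M. Ben-Amram. The size-change principle for program termination. In \emph{POPL}, 2001.
\bibitem{LMS18} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM Journal on Computing}, 47(3), 2018.
\bibitem{MS72} A.~R. Meyer and L.~J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. In \emph{SWAT}, 1972.
\bibitem{Mic88} M.~Michel. Complementation is more difficult with automata on infinite words. Manuscript, CNET, Paris, 1988.
\bibitem{MS95} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theoretical Computer Science}, 141, 1995.
\bibitem{Saf88} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.
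\bibitem{Sch09} S.~Schewe. \buchi\ complementation made tight. In \emph{STACS}, 2009.
\bibitem{SV14} S.~Schewe and T.~Varghese. Tight bounds for complementing parity automata. In \emph{MFCS}, 2014.
\bibitem{SVW87} A.~P. Sistla, M.~Y. Vardi, and P.~Wolper. The complementation problem for \buchi\ automata with applications to temporal logic. \emph{Theoretical Computer Science}, 49, 1987.
\bibitem{Sze88} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Informatica}, 26(3), 1988.
\bibitem{Wil14} R.~Williams. Nonuniform ACC circuit lower bounds. \emph{Journal of the ACM}, 61(1), 2014.
\bibitem{Yan08} Q.~Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. \emph{Logical Methods in Computer Science}, 4(1), 2008.
\end{thebibliography}

\end{document}
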